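\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[The endpoint bound for Stein's square function]
{Sums of radial functions and \\ the endpoint bound for Stein's square function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

We give a short proof of the $L^{p,2}\to L^p$ endpoint estimate of Lee, Rogers and Seeger for the Bochner--Riesz square function, in the whole range of their theorem. It is derived from a weighted $L^2$ inequality at the critical index, which in turn comes from an elementary estimate for sums of radial functions with different centers.

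\section*{Overview}

\subsubsection*{The square function}
For a Schwartz function $f$ on $\R^d$, $d\ge2$, let $R^\alpha_tf$ be the Bochner--Riesz mean, with multiplier $(1-|\xi|^2/t^2)_+^\alpha$. Stein's square function \cite{stein58} is
\[
G_\alpha f=\Big(\int_0^\infty\Big|\frac{\partial}{\partial t}R^\alpha_tf\Big|^2\,t\,dt\Big)^{1/2}.
\]
For $2<p<\infty$, boundedness on $L^p$ requires $\alpha>\max\{d(\frac12-\frac1p),\frac12\}$. Carbery \cite{carbery} proved that this condition suffices in the plane. Christ \cite{christ} and Seeger \cite{se86} did so in the Stein--Tomas range $p>\frac{2(d+1)}{d-1}$, and larger ranges can be found in \cite{lrs12}, \cite{gow}.

\subsubsection*{The critical index}
Lee, Rogers and Seeger \cite[Theorem 1.1]{lrs} showed that in the Stein--Tomas range $G_\alpha$ maps $L^{p,2}$ to $L^p$ when $\alpha=d(\frac12-\frac1p)$. Their proof builds on the work of Heo, Nazarov and Seeger \cite{hns} and has three stages. First, a restricted weak type bound for the adjoint at a single frequency scale is obtained from the Stein--Tomas theorem, a density decomposition and estimates for scalar products. Next, interpolation turns this into a Lorentz space bound, with a gain on large atoms. Finally the frequency scales are combined by an atomic decomposition of $L^p$ based on Peetre's square function. Kim carried this method over to quasiradial multipliers \cite{kimq} and to compact manifolds \cite{kimm}. For radial $f$ he proved the endpoint estimate in the optimal range \cite{kimh}.

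\subsubsection*{Weighted inequalities}
An older way to estimate a square function for $p>2$ is to integrate its square against a weight, as in Stein's treatment of $g^*_\lambda$ \cite[Ch.~IV]{stein-si} and in \cite{christ}, \cite{lrs12}. The frequency scales can then simply be added. Moreover, as Seeger observed for multiplier operators \cite{se88}, a weak type bound for the operator acting on the weight leads directly to the space $L^{p,2}$. The weighted inequalities for $G_\alpha$ in \cite{christ}, \cite{lrs12} miss the critical index, because the dyadic pieces of the kernel are estimated separately and the resulting series diverges there.

We shall reach the critical index without cutting the kernel into such pieces. The key is Proposition \ref{radialsum}: radial functions living on balls of overlap $N$ are, at unit frequency, orthogonal up to a factor $N^{2/(d+1)}$, whatever the radii of the balls. Integrating over the level sets of a weight gives the weighted inequality. The only estimate outside $L^2$ that remains to be proved concerns a positive operator. The restriction theorem, the density decomposition, the interpolation lemmas and the atomic decomposition of \cite{lrs} are not needed. What we retain from \cite{hns} and \cite{lrs} is the use of a compactly supported bump with vanishing moments, and the computation of scalar products in polar coordinates.

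\section{Endpoint results}

\begin{theorem}[Lee, Rogers and Seeger]\label{main}
Suppose that $d\ge2$ and $\frac{2(d+1)}{d-1}<p<\infty$. For $\alpha=d(\frac12-\frac1p)$ one has
\[
\|G_\alpha f\|_p\le C\|f\|_{L^{p,2}} .
\]
\end{theorem}

As usual this is proved for Schwartz functions, which are dense in $L^{p,2}$. By Carbery's pointwise inequalities \cite{caesc} it implies endpoint bounds for radial multipliers and maximal operators under critical Sobolev conditions. The variants with Besov conditions are separate theorems in \cite{lrs} and are not considered here.

To state the weighted inequality, let $\cD_k$ be the family of half open dyadic cubes of sidelength $2^{-k}$, and let $w_Q$ be the mean value of $w\ge0$ over $Q$. For $1<q<s$ put
\[
W_kw(y)=\Big(\sum_{Q\in\cD_k}\Big[\frac{w_Q}{(1+2^k\dist(y,Q))^{d/q}}\Big]^s\Big)^{1/s},
\qquad Ww=\sup_{k\in\Z}W_kw .
\]
We shall see in \S\ref{final} that $W$ is of weak type $(q,q)$. We write $\phi_t=t^d\phi(t\,\cdot)$. By a Littlewood--Paley function we mean
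\begin{equation}\label{LP}
g[f]=\Big(\int_0^\infty|\eta_t*f|^2\frac{dt}t+\sum_{k\in\Z}|\phi_{2^k}*f|^2\Big)^{1/2},
\end{equation}
where $\eta$ and $\phi$ are Schwartz functions with integral zero.

\begin{theorem}\label{weighted}
Suppose that $d\ge2$, $1<q<s<\frac{d+1}2$ and $\alpha=\frac d{2q}$. There is a Littlewood--Paley function $g$ such that
\[
\int (G_\alpha f)^2\,w\,dx\le C\int g[f]^2\,Ww\,dx
\]
for all Schwartz functions $f$ and all locally integrable $w\ge0$.
\end{theorem}

\subsubsection*{Notation and standard facts}
The constants implicit in $\lc$ depend only on $d$, the exponents and fixed bump functions. Balls are open, and $cB$ is the concentric $c$-fold dilate of a ball or cube $B$. We use only textbook results (see \cite{stein93}, \cite{stw}). Besides basic properties of Sobolev and Lorentz spaces, these are the bound
\begin{equation}\label{decay}
|\widehat\sigma(\xi)|\lc|\xi|^{-\frac{d-1}2}
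\end{equation}
for the normalized surface measure $\sigma$ on $S^{d-1}$, and the boundedness of \eqref{LP} on $L^p$ for $1<p<\infty$. By the Marcinkiewicz theorem the latter also holds on $L^{p,2}$.

\section{Sums of radial functions}

Fix a nontrivial radial $C^\infty$ function $\psi_\circ\ge0$ with compact support in $\{|x|<1/2\}$, and let $\psi=\Delta^d\psi_\circ$. Then $\psi$ is real and radial, and $\widehat\psi$ vanishes to order $2d$ at the origin. Also $\widehat\psi(\xi)\ne0$ for $0<|\xi|\le3$, since $\cos\inn x\xi>0$ on the support of $\psi_\circ$ for such $\xi$.

We call $u\in L^2$ \emph{radial about $z$} if $u(y)$ depends only on $|y-z|$. In this case
\begin{equation}\label{polar}
\widehat u(\xi)=e^{-i\inn z\xi}a(|\xi|),\qquad \|u\|_2^2=c_d\int_0^\infty|a(\rho)|^2\rho^{d-1}d\rho .
\end{equation}
Throughout this section $Z\subset\R^d$ is a finite set with at most one point in each cube of $\cD_0$. For each $z\in Z$ we are given a ball $B_z$ with center $z$ and radius $r_z\ge1$.

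\begin{proposition}\label{radialsum}
Suppose that $\sum_{z\in Z}\chi_{3B_z}\le N$. If $u_z\in L^2$ is radial about $z$ and vanishes outside $B_z$, then
\[
\Big\|\sum_{z\in Z}\psi*u_z\Big\|_2^2\lc N^{\frac2{d+1}}\sum_{z\in Z}\|u_z\|_2^2 .
\]
\end{proposition}

As in Tomas' proof of the restriction theorem \cite{tomas}, we balance a bound for nearby centers against a bound for distant ones. The first is a form of the classical trace inequality (cf.\ \cite{ah}).

\begin{lemma}\label{near}
Let $Z'\subset Z$ lie in a cube of sidelength $R\ge1$, and let $u_z\in L^2$ be radial about $z$. Then
\[
\Big\|\sum_{z\in Z'}\psi*u_z\Big\|_2^2\lc R\sum_{z\in Z'}\|u_z\|_2^2 .
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem, polar coordinates and \eqref{polar}, it is enough to show that for all $\rho>0$ and all complex numbers $c_z$,
\begin{equation}\label{trace}
\int_{S^{d-1}}|\widehat h(\rho\omega)|^2d\sigma(\omega)\lc R\sum_{z\in Z'}|c_z|^2,
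\quad\text{where } h=\sum_{z\in Z'}c_z\psi(\cdot-z).
\end{equation}
Define $h_\circ$ in the same way with $\psi_\circ$ in place of $\psi$. The supports of the summands have bounded overlap, so $\|h\|_2^2+\|h_\circ\|_2^2\lc\sum|c_z|^2$. Translating $h$ does not change $|\widehat h|$, so we may assume that the cube contains the origin, and then $\|\nabla\widehat h\|_2\lc R\|h\|_2$. Since $|\widehat h|=|\xi|^{2d}|\widehat h_\circ|$, we also have $|\xi|^{1-d}|\widehat h|\le|\widehat h|+|\widehat h_\circ|$. Now integrate
\[
|\widehat h(\rho\omega)|^2\le2\int_0^\infty|\widehat h(t\omega)|\,|\nabla\widehat h(t\omega)|\,dt
\]
in $\omega$. This bounds the integral in \eqref{trace} by a constant times
\[
\int|\xi|^{1-d}|\widehat h|\,|\nabla\widehat h|\,d\xi\lc(\|h\|_2+\|h_\circ\|_2)\,R\,\|h\|_2\lc R\sum|c_z|^2 .\qedhere
\]
\end{proof}

The second bound starts from the scalar product estimate of \cite{hns} and \cite[Lemma 2.2]{lrs}, which is rederived in \eqref{scalar}. We then localize it to a ball, so that it can be summed using the overlap condition alone.

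\begin{lemma}\label{far}
Let $u,u'\in L^2$ be radial about $z$ and $z'$ respectively, with $D=|z-z'|>0$. Suppose that $u'$ vanishes outside the ball $B'$ with center $z'$ and radius $r'\ge1$. Then
\[
|\inn{\psi*u}{\psi*u'}|\lc\Big(\frac1D+\frac1{r'}\Big)^{\frac{d-1}2}\|u\|_{L^2(3B')}\|u'\|_2 .
\]
\end{lemma}

\begin{proof}
Let $a,a'$ be as in \eqref{polar} and write $\widehat\psi(\xi)=\Psi(|\xi|)$. Up to a constant factor, the scalar product equals
\[
\int_0^\infty|\Psi(\rho)|^2\,\widehat\sigma(\rho(z-z'))\,a(\rho)\overline{a'(\rho)}\,\rho^{d-1}d\rho .
\]
As $|\Psi(\rho)|^2\rho^{-(d-1)/2}$ is bounded, \eqref{decay} and the Cauchy--Schwarz inequality give
\begin{equation}\label{scalar}
|\inn{\psi*u}{\psi*u'}|\lc D^{-\frac{d-1}2}\|u\|_2\|u'\|_2 .
\end{equation}

Let $A$ be the union of the spheres centered at $z$ which meet $2B'$. Since $\psi*\psi*u'$ vanishes outside $2B'$, the scalar product is unchanged if $u$ is replaced by $u\chi_A$, which is again radial about $z$. Each of these spheres has radius at most $D+2r'$, and its points within distance $r'$ of a given point of $2B'$ belong to $3B'$. Hence a proportion $\gtrsim(1+D/r')^{1-d}$ of its area lies in $3B'$. As $u$ is constant on each sphere,
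\[
\|u\chi_A\|_2^2\lc(1+D/r')^{d-1}\|u\|_{L^2(3B')}^2 .
\]
The lemma follows from \eqref{scalar} applied to $u\chi_A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radialsum}]
We may assume $N\ge1$. Let $R=N^{2/(d+1)}$. After splitting $Z$ into two parts, we may also assume that either all $r_z\le R$ or all $r_z>R$.

Tile $\R^d$ by cubes $Q$ of sidelength $3R$, put $U_Q=\sum_{z\in Z\cap Q}\psi*u_z$, and expand $\|\sum_QU_Q\|_2^2$. The pairs of cubes whose closures meet contribute at most $3^d\sum_Q\|U_Q\|_2^2$, which is controlled by Lemma \ref{near}. In all other terms $|z-z'|\ge3R$. Moreover $\inn{\psi*u_z}{\psi*u_{z'}}=0$ unless $|z-z'|<r_z+r_{z'}+1\le3\max\{r_z,r_{z'}\}$. By symmetry,
\begin{equation}\label{expand}
\Big\|\sum_z\psi*u_z\Big\|_2^2\lc R\sum_z\|u_z\|_2^2+\sum_{(z,z')\in\cP}|\inn{\psi*u_z}{\psi*u_{z'}}|,
\end{equation}
where $\cP=\{(z,z'):3R\le|z-z'|<3r_z\}$.

If all $r_z\le R$, then $\cP$ is empty. If all $r_z>R$, then by Lemma \ref{far} the last sum in \eqref{expand} is at most a constant times
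\[
R^{-\frac{d-1}2}\Big(\sum_{(z,z')\in\cP}\|u_z\|_{L^2(3B_{z'})}^2\Big)^{1/2}\Big(\sum_{(z,z')\in\cP}\|u_{z'}\|_2^2\Big)^{1/2}.
\]
Both sums here are at most $N\sum_z\|u_z\|_2^2$. In the first, sum in $z'$ using $\sum\chi_{3B_{z'}}\le N$. In the second, each $z'$ occurs at most $N$ times, because $(z,z')\in\cP$ implies $z'\in3B_z$. Since $NR^{-(d-1)/2}=R$, the proposition follows.
\end{proof}

\subsection*{A weighted version}
Let
\[
\Pi_zf(y)=\int_{S^{d-1}}f(z+|y-z|\omega)\,d\sigma(\omega)
\]
be the orthogonal projection onto the functions radial about $z$. In the dual form of the proposition, the constant $N$ can be replaced by a counting function. No overlap condition is then needed.

\begin{corollary}\label{counting}
Let $\theta>\frac2{d+1}$ and $\cN=\sum_{z\in Z}\chi_{8B_z}$. Then, for $f\in L^2$,
\[
\sum_{z\in Z}\int_{B_z}|\Pi_z(\psi*f)|^2dy\lc\int|f|^2\cN^\theta dy .
\]
\end{corollary}

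\begin{proof}
Denote the left side by $T(f)^2$, so that $T$ is a seminorm. The term with index $z$ depends only on the restriction of $f$ to $2B_z$. For $n\ge0$ let $E_n=\{2^n\le\cN<2^{n+1}\}$. Then $T(f)\le\sum_nT(f\chi_{E_n})$, and only the points of $Z_n=\{z\in Z:2B_z\cap E_n\ne\emptyset\}$ contribute to $T(f\chi_{E_n})$.

We claim that $\sum_{z\in Z_n}\chi_{3B_z}\le2^{n+1}$. Given $x$, consider the $z\in Z_n$ with $x\in3B_z$. Let $z_0$ be one of them with smallest radius, and pick $y\in2B_{z_0}\cap E_n$. Each such $z$ satisfies $|y-z|<5r_{z_0}+3r_z\le8r_z$, so there are at most $\cN(y)<2^{n+1}$ of them.

The map $f\mapsto(\chi_{B_z}\Pi_z(\psi*f))_{z\in Z_n}$ is the adjoint of the map $(u_z)\mapsto\sum_{z\in Z_n}\psi*u_z$ in Proposition \ref{radialsum}. Therefore
\[
T(f)\lc\sum_{n\ge0}2^{\frac n{d+1}}\|f\chi_{E_n}\|_2\lc\Big(\sum_{n\ge0}2^{n\theta}\|f\chi_{E_n}\|_2^2\Big)^{1/2}.\qedhere
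\]
\end{proof}

\section{Proof of Theorem \ref{weighted}}

The multiplier of $t\frac\partial{\partial t}R^\alpha_t$ is $m(\xi/t)$, where $m(\xi)=2\alpha|\xi|^2(1-|\xi|^2)_+^{\alpha-1}$. It belongs to $L^2$, since $\alpha>\frac d{d+1}>\frac12$. Take a smooth $\zeta$ which is $0$ on $[0,\frac12]$ and $1$ on $[\frac34,\infty)$, and define $K$ and $\eta$ by
\[
\widehat K(\xi)=\zeta(|\xi|)m(\xi),\qquad \widehat\eta=m-\widehat K .
\]
Then $\widehat\eta\in C_c^\infty$ and $\widehat\eta(0)=0$. Choose $\phi$ with $\widehat\phi\in C^\infty_c(\R^d\setminus\{0\})$ so that $\widehat\psi\,\widehat\phi=1$ on $\{\frac12\le|\xi|\le2\}$. Let $g$ be the Littlewood--Paley function \eqref{LP} formed with these $\eta$ and $\phi$.

We first dominate one frequency scale by an expression of $g_\lambda^*$ type, in which only the radial part of the function about $x$ appears. This is a simple substitute for the comparison with spherical means due to Kaneko and Sunouchi \cite{ks}.

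\begin{lemma}\label{pointwise}
For every $x\in\R^d$,
\[
\int_1^2|K_t*f(x)|^2\frac{dt}t\lc\int\frac{|\Pi_x(\psi*\phi*f)(y)|^2}{(1+|x-y|)^{2\alpha}}\,dy .
\]
\end{lemma}

\begin{proof}
Let $b$ be a unit vector in $L^2([1,2],dt/t)$ and put $\kappa=\int_1^2b(t)K_t\,dt/t$. Then $\kappa$ is radial and $\widehat\kappa$ is supported in $\{\frac12\le|\xi|\le2\}$, so that
\[
\int_1^2b(t)\,K_t*f(x)\frac{dt}t=\kappa*\psi*\phi*f(x)=\int\kappa(x-y)\,\Pi_x(\psi*\phi*f)(y)\,dy .
\]
By the Cauchy--Schwarz inequality and duality it suffices to prove that $\int|\kappa(y)|^2(1+|y|)^{2\alpha}dy\lc1$. Equivalently, we must bound $\widehat\kappa$ in the Sobolev space $L^2_\alpha(\R^d)$.

We can write $\widehat K(\xi)=h(-\log|\xi|)$, where $h(v)=v_+^{\alpha-1}e^{-v}\beta(v)$ for some $\beta\in C_c^\infty(\R)$. The Fourier transform of $v_+^{\alpha-1}e^{-v}$ is $\Gamma(\alpha)(1+i\tau)^{-\alpha}$, and hence $|\widehat h(\tau)|\lc(1+|\tau|)^{-\alpha}$. By Plancherel's theorem the function
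\[
H(v)=\int_0^{\log2}b(e^a)h(v+a)\,da
\]
satisfies $\|H\|_{L^2_\alpha(\R)}\lc1$. Now $\widehat\kappa$ is the image of $H$ under the linear map $H\mapsto\widehat\psi\,\widehat\phi\;H(-\log|\cdot|)$. This map is bounded from $L^2_\nu(\R)$ to $L^2_\nu(\R^d)$ for $\nu=0,1,2,\dots$ by the chain rule, and therefore for $\nu=\alpha$ by interpolation.
\end{proof}

\begin{proposition}\label{onescale}
For all $k\in\Z$,
\[
\int\int_{2^k}^{2^{k+1}}|K_t*f(x)|^2\frac{dt}t\,w(x)\,dx\lc\int|\phi_{2^k}*f|^2\,W_kw\,dy .
\]
\end{proposition}

\begin{proof}
By scaling we may take $k=0$. By monotone convergence we may assume that $w$ has compact support. Let $F=\psi*\phi*f$. The function $I(x)=\int_1^2|K_t*f(x)|^2dt/t$ is bounded, so in each $Q\in\cD_0$ there is a point $z_Q$ with $\sup_QI\le2I(z_Q)$. Since $2\alpha=d/q$, Lemma \ref{pointwise} gives
\[
\int Iw\,dx\lc\sum_{Q\in\cD_0}\int|\Pi_{z_Q}F(y)|^2\frac{w_Q}{(1+|y-z_Q|)^{d/q}}\,dy .
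\]
For $0<\lambda<w_Q$ let $B_{Q,\lambda}$ be the ball with center $z_Q$ and radius $(w_Q/\lambda)^{q/d}>1$. Then
\[
\frac{w_Q}{(1+|y-z_Q|)^{d/q}}\le w_Q\min\{1,|y-z_Q|^{-d/q}\}=\int_0^{w_Q}\chi_{B_{Q,\lambda}}(y)\,d\lambda .
\]
As $s<\frac{d+1}2$, we can fix $\theta$ with $\frac2{d+1}<\theta<\frac1s$. We apply Corollary \ref{counting} for each $\lambda$, with the counting function $\cN_\lambda=\sum_{Q:\,w_Q>\lambda}\chi_{8B_{Q,\lambda}}$, and obtain
\begin{align*}
\int Iw\,dx&\lc\int_0^\infty\sum_{Q:\,w_Q>\lambda}\int_{B_{Q,\lambda}}|\Pi_{z_Q}F|^2dy\,d\lambda\\
&\lc\int|\phi*f(y)|^2\int_0^\infty\cN_\lambda(y)^\theta\,d\lambda\,dy .
\end{align*}

If $Q$ is counted in $\cN_\lambda(y)$, then $1+\dist(y,Q)\le9(w_Q/\lambda)^{q/d}$. Such a cube contributes at least $(9^{-d}\lambda)^s$ to the sum defining $W_0w(y)^s$. With $\Lambda=9^dW_0w(y)$ we thus have $\cN_\lambda(y)\le(\Lambda/\lambda)^s$. Being an integer, $\cN_\lambda(y)$ vanishes for $\lambda>\Lambda$. Since $s\theta<1$,
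\[
\int_0^\infty\cN_\lambda(y)^\theta\,d\lambda\le\int_0^\Lambda(\Lambda/\lambda)^{s\theta}d\lambda\lc W_0w(y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted}, conclusion]
We have
\[
(G_\alpha f)^2\le2\int_0^\infty|\eta_t*f|^2\frac{dt}t+2\sum_{k\in\Z}\int_{2^k}^{2^{k+1}}|K_t*f|^2\frac{dt}t .
\]
Integrate this against $w$. For the first term use that $w(y)\le\sup_{Q\ni y}w_Q\le Ww(y)$ almost everywhere, by Lebesgue's differentiation theorem. For the second use Proposition \ref{onescale} and $W_kw\le Ww$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{final}

It remains to estimate the weight. We use a Marcinkiewicz integral, as Fefferman did for the weak type bound for $g_\lambda^*$ \cite{feff}.

\begin{lemma}\label{weaktype}
If $1<q<s<\infty$, then $\|Ww\|_{L^{q,\infty}}\lc\|w\|_q$.
\end{lemma}

\begin{proof}
By homogeneity it suffices to find a constant $C_1$, independent of $w$, such that $\meas\{Ww>C_1\}\lc\|w\|_q^q$. Let $P$ range over the maximal dyadic cubes on which the mean value of $w^q$ exceeds $1$. Then
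\[
\sum_P|P|\le\|w\|_q^q,\qquad\int_Pw^q\le2^d|P| .
\]
Put $\Omega=\bigcup_P3P$ and $\gamma=s/q>1$, and fix $y\notin\Omega$ and $k\in\Z$.

A cube $Q\in\cD_k$ which is contained in no $P$ has $w_Q\le1$. Since $d\gamma>d$, these cubes contribute $O(1)$ to $W_kw(y)^s$. For the other cubes we use $w_Q^q\le2^{kd}\int_Qw^q$. The cubes contained in a given $P$ then contribute at most
\[
\sum_{\substack{Q\in\cD_k\\Q\subset P}}\Big(\frac{\int_Qw^q}{\dist(y,P)^d}\Big)^\gamma\le\Big(\frac{2^d|P|}{\dist(y,P)^d}\Big)^\gamma .
\]
These bounds do not depend on $k$. Hence, for $y\notin\Omega$,
\[
Ww(y)^s\le C_0(1+J(y)),\qquad J(y)=\sum_P\frac{|P|^\gamma}{\dist(y,P)^{d\gamma}} .
\]
The term of $J$ with index $P$ has integral $O(|P|)$ over $\R^d\setminus3P$. Consequently
\[
\meas\{(Ww)^s>2C_0\}\le|\Omega|+\int_{\R^d\setminus\Omega}J\,dy\lc\sum_P|P|\le\|w\|_q^q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, conclusion]
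Let $q=(p/2)'$, so that $\frac1q=1-\frac2p$ and $\alpha=\frac d{2q}$. The condition $\frac{2(d+1)}{d-1}<p<\infty$ is equivalent to $1<q<\frac{d+1}2$, and we may fix $s\in(q,\frac{d+1}2)$. Let $w\ge0$ with $\|w\|_q=1$. Theorem \ref{weighted}, H\"older's inequality for Lorentz spaces, Lemma \ref{weaktype} and the Littlewood--Paley inequality give
\[
\int(G_\alpha f)^2w\,dx\lc\big\|g[f]^2\big\|_{L^{p/2,1}}\|Ww\|_{L^{q,\infty}}\lc\|g[f]\|_{L^{p,2}}^2\lc\|f\|_{L^{p,2}}^2 .
\]
The supremum of the left side over all such $w$ is $\|G_\alpha f\|_p^2$.
\end{proof}

\end{document}
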